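\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath}
\usepackage{enumerate}
\usepackage[left=3.3cm,right=3.3cm]{geometry}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{theorem}[prop]{Theorem}
\newtheorem*{mthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[prop]{Definition}
\newtheorem{claim}[prop]{Claim}
\newtheorem{obs}[prop]{Observation}
\newtheorem{prob}[prop]{Problem}

\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\oo}{\omega}
\newcommand{\uhr}{\upharpoonright}
\newcommand{\setm}{\setminus}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\rev}[2]{{#1}\circlearrowright{#2}}
\newcommand{\rs}[1]{\mathbb{RS}(#1)}

\title{Cycle reversions and strong components in arbitrary digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{05C20, 05C63, 05C40, 05C38, 03E05, 03E15}
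\keywords{cycle reversion, strong component, finitely separable, tournament, 3-cycle}

\begin{document}

\begin{abstract}
Ellis and Soukup proved that the strong components of any tournament can be made finite by a locally finite sequence of cycle reversions. We find the exact form of this theorem for arbitrary digraphs. The strong components can always be made finitely separable, and conversely every 2-edge-connected finitely separable graph has an orientation that stays strong under all such sequences. This characterizes the graphs for which the theorem of Ellis and Soukup holds. We also answer a question of theirs by showing that, in tournaments of any size, 3-cycles suffice.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

How far can a digraph be taken apart if we are only allowed to reverse directed cycles? A finite digraph cannot be taken apart at all, since reversing a cycle preserves the strong components. Infinitely many reversions, on the other hand, can separate vertices for good. We determine which pieces can resist this process.

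A \emph{reversal sequence} for a digraph $D$ is a transfinite sequence $\mc C=\la C_\xi:\xi<\zeta\ra$ with two properties. It is \emph{locally finite}, meaning that each edge occurs in finitely many terms. Furthermore, $C_\xi$ is a directed cycle of the digraph obtained from $D$ by reversing the edges that occur in an odd number of earlier terms. We write $\rs D$ for the collection of these sequences, and $\rev D{\mc C}$ for the result of reversing the edges that occur in an odd number of terms of $\mc C$. The digraphs $\rev D{\mc C}$ are said to be \emph{reachable} from $D$.

Thomass\'e conjectured that every digraph can reach one of dichromatic number at most 2. Ellis and Soukup deduced this for tournaments from the following result.

\begin{theorem}[\cite{ES}]\label{thm:ES}
For every tournament $D$ there is a $\mc C\in\rs D$ such that all strong components of $\rev D{\mc C}$ are finite.
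\end{theorem}

They asked whether this holds for all digraphs \cite[Problem 10.1]{ES}. B\"urger observed that it does not (see \cite{EJS}): consider a \emph{flower}, that is, infinitely many cycles that share one vertex and are otherwise disjoint, and direct each of its cycles. Ellis, Jo\'o and Soukup proved Thomass\'e's conjecture in full, using the following substitute for Theorem \ref{thm:ES}.

\begin{theorem}[{\cite[Theorem 1.7]{EJS}}]\label{thm:EJS}
For every digraph $D$ there is a $\mc C\in\rs D$ such that, whenever $u\neq v$ lie in the same strong component of $\rev D{\mc C}$, this digraph has no infinite family of edge-disjoint directed paths from $u$ to $v$.
\end{theorem}

This conclusion is weaker than that of Theorem \ref{thm:ES}. Indeed, take the tournament on $\oo$ with the arcs $n\to n+1$ and with all other arcs pointing down. It is infinite and strong, yet it already satisfies the conclusion of Theorem \ref{thm:EJS}.

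The right notion turns out to be an undirected one. A graph is \emph{finitely separable} if any two of its vertices can be separated by deleting finitely many edges. A digraph is finitely separable if its underlying graph is.

\begin{mthm}\leavevmode
\begin{enumerate}[(A)]
\item For every digraph $D$ there is a $\mc C\in\rs D$ such that all strong components of $\rev D{\mc C}$ are finitely separable.
\item Every 2-edge-connected finitely separable graph has an orientation $D$ such that $\rev D{\mc C}$ is strong for all $\mc C\in\rs D$.
\end{enumerate}
\end{mthm}

A finitely separable tournament is finite, so (A) strengthens both Theorem \ref{thm:ES} and Theorem \ref{thm:EJS}. Strong digraphs are always 2-edge-connected, so by (B) no further restriction can be placed on the underlying graphs of the components. The two halves together give the exact range of Theorem \ref{thm:ES}.

\begin{theorem}\label{thm:char}
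The following are equivalent for a graph $G$ of any size.
\begin{enumerate}
\item Every orientation of $G$ can reach one whose strong components are finite.
\item Every 2-edge-connected finitely separable induced subgraph of $G$ is finite.
\item No induced subgraph of $G$ is a flower or an infinite, locally finite, 2-edge-connected graph.
\end{enumerate}
\end{theorem}

In particular, Theorem \ref{thm:ES} holds for all digraphs without an infinite induced matching. These include the digraphs without an infinite independent set and all multipartite tournaments. Theorem \ref{thm:char} concerns underlying graphs for a reason: we also prove that the countable digraphs that can reach finite strong components form a complete analytic set.

Our second goal is to improve Theorem \ref{thm:ES} for tournaments themselves. Ellis and Soukup showed that a \emph{countable} reversal sequence in a tournament can be replaced by 3-cycles \cite[Corollary 9.3]{ES}. They asked whether this is true for all sequences \cite[Problem 10.6]{ES}, and whether 3-cycles suffice in Theorem \ref{thm:ES}. Both answers are positive.

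\begin{theorem}\label{thm:tri}
If $D$ is a tournament of any size and $\mc C\in\rs D$, then there is a sequence of 3-cycles $\mc T\in\rs D$ with $\rev D{\mc T}=\rev D{\mc C}$. In particular, the strong components of every tournament can be made finite by reversing 3-cycles only.
\end{theorem}

Let us say how the proofs relate to earlier work. The proof of (A) is a short argument on top of Theorem \ref{thm:EJS}, and it follows the compactness method of \cite{EJS}. What it adds is the passage from directed to undirected cuts. Statement (B) is a robust version of the orientation theorem of Robbins \cite{Rob}, which Egyed \cite{Egy} extended to infinite graphs. The closest result we know is due to Thomassen \cite[Theorem 11]{Tho} (see also \cite{AMM}). His proof orients a 2-edge-connected graph and \emph{chooses} a directed cycle through each arc so that the chosen family is locally finite. For (B), we make the family of \emph{all} directed cycles locally finite. Our construction resembles depth-first search and the construction of spanning trees with finite fundamental cuts \cite{BD}.

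Section \ref{sec:outline} outlines the proofs and Section \ref{sec:prelim} collects the tools. The Main Theorem is proved in Sections \ref{sec:A} and \ref{sec:B}, Theorem \ref{thm:char} in Section \ref{sec:char}, and Theorem \ref{thm:tri} in Section \ref{sec:tri}. An appendix treats individual digraphs, and we close with open problems.

\subsection*{Notations and terminology}
Graphs are simple, and digraphs are orientations of graphs. \emph{Arcs} are directed and \emph{edges} are not. Paths and cycles in a digraph are directed unless stated otherwise. A graph is \emph{2-edge-connected} if it is connected and has no bridge, and its \emph{blocks} are its maximal connected subgraphs without a cutvertex. An edge is \emph{inside} a vertex set $W$ if both its ends are in $W$. We write $D\uhr W$ for the induced subdigraph and $d^+_D(W)$ for the number of arcs leaving $W$. Results of \cite{ES,EJS} are numbered as in the arXiv versions.

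\section{An outline of the proofs}\label{sec:outline}

\subsection*{Part I - outline}
After applying Theorem \ref{thm:EJS}, compactness lets us reach a digraph in which every further reversal sequence can be undone. Suppose that a strong component of this digraph has a cut with finitely many arcs in one direction and infinitely many in the other. Then one of the finitely many arcs can be pushed off to infinity, and this cannot be undone.

\subsection*{Part II - outline}
We orient the graph while refining a finite partition of its vertices. Each part has either a single entrance or a single exit, and the paths across a part turn out to be unique. Hence each arc lies on finitely many cycles, which forces strong connectivity to survive.

\subsection*{Part III - outline}
We combine the first two parts. We also use Part II to find an induced flower at any vertex of infinite degree in a 2-edge-connected finitely separable graph.

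\subsection*{Part IV - outline}
We cut a reversal sequence into smaller pieces and triangulate these by induction. The pieces may compete for the same auxiliary edges. We replace each contested edge by a path through new vertices, and triangulate once more from these vertices.

\section{Further preliminaries}\label{sec:prelim}

The following is immediate from the definition of a reversal sequence, and we often use it without mention.

\begin{obs}\label{obs:split}
Reachability is transitive. Reversal sequences with pairwise disjoint edge sets can be concatenated in any well-order. Finally, suppose that each cycle of $\mc C\in\rs D$ has all or none of its edges in a set $F$. Then the cycles in $F$ form a reversal sequence for every digraph that agrees with $D$ on $F$, and it has the same effect on $F$ as $\mc C$.
\end{obs}

The orientations of a graph $G$ form the compact space $2^{E(G)}$. Write $D\sim D'$ if $D'$ arises from $D$ by reversing finitely many edge-disjoint cycles. Equivalently, $D$ and $D'$ agree outside some finite edge set, and within this set each vertex has the same out-degree in both. So $\sim$ is an equivalence relation.

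Let $L(D)$ be the closure of the $\sim$-class of $D$. Thus $D'\in L(D)$ iff for every finite edge set $F$, some $D''\sim D$ agrees with $D'$ on $F$. These are the \emph{locally reachable} orientations of \cite{EJS}. The next lemma is essentially contained in \cite[Sections 3 and 4]{EJS}, and we include the short proof.

\begin{lemma}\label{lm:L}
Let $D$ be an orientation of $G$.
\begin{enumerate}[(a)]
\item If $D'\in L(D)$ then $L(D')\subseteq L(D)$.
\item If $D'\in L(D)$ and $d^+_D(W)$ is finite, then $d^+_{D'}(W)\leq d^+_D(W)$.
\item Every digraph reachable from $D$ is in $L(D)$.
\item If all blocks of $G$ are countable, then every $D'\in L(D)$ is reachable from $D$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $D''\sim D'$, and let $F$ be any finite edge set containing the edges on which they differ. Take $D_1\sim D$ that agrees with $D'$ on $F$. The cycles that turn $D'$ into $D''$ are cycles of $D_1$, and reversing them in $D_1$ gives a digraph that agrees with $D''$ on $F$. Hence $D''\in L(D)$. Now take closures.

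(b) Reversing a cycle does not change $d^+(W)$, and $d^+(W)\leq k$ is a closed condition for $k<\oo$.

(c) Use induction on the length of the sequence. Successor steps follow from (a), and limit steps from the fact that $L(D)$ is closed.

(d) Each cycle lies in one block, so the restriction of $D'$ to a block is locally reachable from that of $D$. We may therefore treat the blocks separately and assume that $G$ is countable. List the edges as $e_0,e_1,\dots$, let $D_0=D$, and choose $D_n\sim D$ agreeing with $D'$ on $\{e_i:i<n\}$. Then $D_{n+1}$ arises from $D_n$ by reversing finitely many cycles that avoid $\{e_i:i<n\}$. The concatenation of these finite sequences is as required.
\end{proof}

Apply (b) with $W$ the set of ends of the paths starting at a given vertex. This shows that reversal sequences never merge strong components. In particular, \emph{every cycle of a sequence in $\rs D$ lies within a strong component of $D$.}

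The next lemma is a standard $\Delta$-system argument; compare \cite{GH} and \cite[Section 4]{EJS}.

\begin{lemma}\label{lm:blocks}
All blocks of $G$ are countable if either
\begin{enumerate}[(a)]
\item $G$ is finitely separable, or
\item $G$ has a strong orientation $D$ in which there is no infinite family of edge-disjoint paths from one vertex to another.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mc Z$ be the set of cycles of $G$ in case (a), and the set of directed cycles of $D$ in case (b). Suppose that an edge $e$ lies on uncountably many members of $\mc Z$. By the $\Delta$-system lemma, there are uncountably many of them whose edge sets pairwise intersect in the same finite set $F\ni e$. Each contains a path that uses no edge of $F$ and joins two distinct vertices incident with $F$. Uncountably many of these edge-disjoint paths have the same first and last vertex, a contradiction.

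So the equivalence relation on edges generated by ``lying on a common member of $\mc Z$'' has countable classes. Any two edges of a block lie on a common cycle of $G$. Hence it suffices to show that each cycle $Z$ of $G$ lies in one class.

This is clear in case (a). In case (b), walk around $Z$, and replace every arc that is traversed backwards by a directed path that completes it to a directed cycle. The result is a closed directed walk. Therefore $E(Z)$ is a sum modulo 2 of edge sets of directed cycles. Its intersection with any class thus has only even degrees, and so it is empty or equal to $E(Z)$.
\end{proof}

\section{Part I: finitely separable components}\label{sec:A}

Call a digraph \emph{terminal} if it is reachable from every digraph that it can reach. We prove (A) in the following form.

\begin{theorem}\label{thm:A}
Every digraph $D$ can reach a terminal digraph $D^*$ whose strong components are finitely separable.
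\end{theorem}

\begin{proof}
First apply Theorem \ref{thm:EJS}. All later cycles lie within the strong components of the resulting digraph, so we may treat these components separately. Assume therefore that $D$ is strong and has no infinite family of edge-disjoint paths from one vertex to another. By Lemmas \ref{lm:blocks} and \ref{lm:L}, for every orientation $D'$ of the underlying graph, $L(D')$ is exactly the set of digraphs reachable from $D'$.

Order the non-empty compact sets $L(D')$ with $D'\in L(D)$ by inclusion. Every chain of them has a common point $D''$, and $L(D'')$ is a lower bound of the chain by Lemma \ref{lm:L}(a). Zorn's lemma gives a $D^*\in L(D)$ for which $L(D^*)$ is minimal. Then
\begin{equation}\tag{$*$}
D^*\in L(D')\quad\text{for all }D'\in L(D^*),
\end{equation}
so $D^*$ is terminal.

Let $u\neq v$ be vertices of a strong component $K$ of $D^*$. Take a maximal family of edge-disjoint $u\to v$ paths in $D$; it is finite. Let $W$ be the set of vertices to which $u$ sends a path in $D$ that avoids the edges of this family. Then $u\in W$, $v\notin W$, and $d^+_D(W)$ is finite. By Lemma \ref{lm:L}(b), $k=d^+_{D^*}(W)$ is finite too. It remains to prove the following.

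\begin{claim}
Only finitely many arcs of $D^*\uhr K$ enter $W$.
\end{claim}

Suppose that $f_0,f_1,\dots$ are distinct such arcs. Choose a cycle $C_n$ of $D^*$ through $f_n$, and let $D_n=\rev{D^*}{C_n}$. Exactly $k$ arcs of $D_n$ leave $W$, and the reverse of $f_n$ is one of them. Let $D'\in L(D^*)$ be a cluster point of the sequence $\la D_n\ra_{n<\oo}$.

Suppose that $D'$ has $k$ distinct arcs leaving $W$. Then infinitely many $D_n$ contain all $k$ of them. For all but finitely many of these $n$, the reverse of $f_n$ is a further arc of $D_n$ leaving $W$, which is impossible.

Thus $d^+_{D'}(W)<k$. By Lemma \ref{lm:L}(b) we get $D^*\notin L(D')$, contradicting $(*)$. This proves the claim and the theorem.
\end{proof}

A digraph reachable from a terminal one is terminal and has the same strong components. So by \cite[Theorem 1.8 and Corollary 3.11]{EJS} we may also arrange in Theorem \ref{thm:A} that $D^*$ has dichromatic number at most 2 and that no edge is reversed more than twice.

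\section{Part II: orientations that stay strong}\label{sec:B}

We begin with a sufficient condition.

\begin{lemma}\label{lm:stable}
Suppose that $D$ is strong and that each arc of $D$ lies on finitely many cycles. Then every $D'\in L(D)$ is strong.
\end{lemma}

\begin{proof}
It suffices to find an $x\to y$ path in $D'$ for every arc $xy$ of $D$ that is reversed in $D'$. Let $F$ be the finite set of edges of the cycles of $D$ through $xy$, and take $D''\sim D$ that agrees with $D'$ on $F$. One of the edge-disjoint cycles that turn $D$ into $D''$ contains $xy$. Its edges are in $F$, so its reverse is a cycle of $D'$. This cycle contains an $x\to y$ path.
\end{proof}

By Lemmas \ref{lm:stable} and \ref{lm:L}(c), statement (B) follows from the next theorem.

\begin{theorem}\label{thm:orient}
Every 2-edge-connected finitely separable graph $G$ has a strong orientation in which each arc lies on finitely many cycles.
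\end{theorem}

\begin{proof}
The blocks of $G$ are 2-edge-connected and finitely separable, and we may orient them separately. So by Lemma \ref{lm:blocks} we can assume that $V=V(G)$ is countable. Fix an enumeration $v_0,v_1,\dots$ of $V$.

\begin{definition}
A \emph{frame} consists of the following data:
\begin{itemize}
\item a partition of $V$ into finitely many \emph{parts}, each inducing a connected subgraph, such that only finitely many edges join distinct parts;
\item an orientation of these edges, which we then call \emph{cross arcs};
\item for each part, a \emph{root} in it and a label \emph{in} or \emph{out}.
\end{itemize}
We require that
\begin{enumerate}[(F1)]
\item contracting each part to a vertex gives a strong multidigraph, the \emph{quotient};
\item all cross arcs that enter an in-part end at its root, and all cross arcs that leave an out-part start at its root.
\end{enumerate}
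A \emph{port} is a vertex incident with a cross arc.
\end{definition}

\subsection*{Splitting a part}
Let $B$ be an in-part with root $t$ and $|B|\geq2$. Out-parts are treated in the same way, with all directions and labels interchanged.

Let $S$ consist of the ports in $B\setm\{t\}$ and the first vertex of $B\setm\{t\}$. For each $s\in S$ fix a shortest $t$--$s$ path $P_s$ in $G[B]$. By finite separability, we can delete finitely many edges of $G[B]$ so that the component containing $t$ has no other vertex of any $P_s$. Let $A$ be the vertex set of this component.

Let $X_1,\dots,X_m$ be the vertex sets of those components of $G[B\setm A]$ that meet $S$, and put $B_0=B\setm(X_1\cup\dots\cup X_m)$. Every component of $G[B\setm A]$ sends an edge to $A$, so $G[B_0]$ is connected. There are no edges between distinct sets $X_i$. There are finitely many edges between $X_i$ and $B_0$, since they all end in $A$.

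If $s\in S\cap X_i$ then $P_s-t$ lies in $X_i$. Let $s_i$ be the first vertex of $S\cap X_i$, and let $y_i\in X_i$ be the neighbour of $t$ on $P_{s_i}$. \emph{Orient the edge $ty_i$ from $t$ to $y_i$, and orient all other edges between $X_i$ and $B_0$ towards $B_0$.} Replace $B$ by the out-part $B_0$ with root $t$ and the in-parts $X_i$ with roots $y_i$.

We check that this gives a frame. The old cross arcs entering $B$ end at $t$, so
\begin{equation}\tag{$\dagger$}
ty_i\text{ is the only cross arc that enters }X_i.
\end{equation}
Since $B_0$ contains no old port other than $t$, every cross arc leaving $B_0$ starts at $t$. This proves (F2).

For (F1), we work in the new quotient. There is an arc from $B_0$ to each $X_i$, and hence a path from $B_0$ to each old part other than $B$. Each of these old parts had a path to $B$, which first enters $B$ in $B_0$. Finally, $ty_i$ is not a bridge of $G$, so by $(\dagger)$ some cross arc leaves $X_i$. It ends in $B_0$ or in an old part other than $B$. Thus $X_i$ has a path to $B_0$ as well.

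\subsection*{The limit}
Let $\mc P_0$ be the frame with the single in-part $V$ and root $v_0$. Obtain $\mc P_{n+1}$ by splitting each part of $\mc P_n$ that has at least two vertices once. Roots remain roots, ports remain ports, and cross arcs keep their directions.

\begin{claim}\label{cl:root}
Every vertex eventually becomes a root.
\end{claim}

Otherwise, let $x$ be the first vertex that never does. For all large $n$, the vertex $x$ is the first vertex other than the root in its part $B\in\mc P_n$. When $B$ is split, we therefore have $x=s_i$ for some $i$, and $P_x-t$ is a $y_i$--$x$ path in $G[X_i]$. So the distance from $x$ to the root of its part, measured within the part, decreases at every step from some point on. This is impossible.

It follows that every edge eventually becomes a cross arc. We have thus defined an orientation $D$ of $G$.

\begin{claim}\label{cl:unique}
Let $B$ be a part of $\mc P_n$ with root $t$, and let $x\in B$ be a port of $\mc P_n$. If $B$ is an in-part, then $D\uhr B$ has exactly one $t\to x$ path. If $B$ is an out-part, then it has exactly one $x\to t$ path.
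\end{claim}

By symmetry, let $B$ be an in-part. We use induction on the number of further steps that $x$ needs to become a root, which is finite by Claim \ref{cl:root}. The case $x=t$ is trivial. Otherwise $x\in S$, so $x$ is a port in one of the in-parts $X_i\in\mc P_{n+1}$. By $(\dagger)$, a $t\to x$ path must use the arc $ty_i$, necessarily as its first arc. After that it cannot leave $X_i$, because it could not return. So the $t\to x$ paths in $D\uhr B$ are exactly the $y_i\to x$ paths in $D\uhr X_i$, preceded by $ty_i$. By induction there is exactly one.

\smallskip
Now let $e$ be an arc of $D$, and choose $n$ so that $e$ is a cross arc of $\mc P_n$. Consider a part $B\in\mc P_n$, a cross arc entering $B$, and a cross arc leaving $B$. By (F2) and Claim \ref{cl:unique}, $D\uhr B$ has exactly one path from the head of the former to the tail of the latter.

Existence of these paths shows that a cycle through $e$ in the quotient extends to a cycle of $D$. So every arc of $D$ lies on a cycle, and $D$ is strong because $G$ is connected. Uniqueness shows that a cycle of $D$ through $e$ is determined by the cyclic sequence of its cross arcs. There are finitely many such sequences.
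\end{proof}

The Main Theorem is now proved. Its two halves give the following analogue of Robbins' theorem.

\begin{cor}
A graph has an orientation that is strong after every reversal sequence if and only if it is 2-edge-connected and finitely separable.
\end{cor}

\section{Part III: finite components}\label{sec:char}

\begin{proof}[Proof of Theorem \ref{thm:char}]
(2)$\Rightarrow$(1). The strong components given by (A) induce 2-edge-connected finitely separable subgraphs of $G$.

(1)$\Rightarrow$(2). Suppose that $G[U]$ is infinite, 2-edge-connected and finitely separable. Orient $G[U]$ as in (B). Direct all edges between $U$ and its complement away from $U$, and orient the remaining edges arbitrarily. Then $U$ is a strong component, so each cycle of any reversal sequence lies in $U$ or is disjoint from $U$. By (B), $U$ remains a strong component.

(2)$\Rightarrow$(3). Flowers are 2-edge-connected, and both flowers and locally finite graphs are finitely separable.

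(3)$\Rightarrow$(2). Let $H$ be a 2-edge-connected finitely separable graph with a vertex $v$ of infinite degree. It is enough to find an induced flower in $H$. We can choose its cycles one by one, once we know the following: \emph{for every finite $S\subseteq V(H)\setm\{v\}$ there is an induced cycle through $v$ whose other vertices are neither in $S$ nor adjacent to $S$.}

Write $\delta(W)$ for the set of edges of $H$ with exactly one end in $W$. Choose $W\ni v$ disjoint from $S$ with $\delta(W)$ finite. Let $T$ be the set of vertices other than $v$ that are incident with $\delta(W)$. Choose $W'\ni v$ disjoint from $T$ with $\delta(W')$ finite.

Orient $H$ as in Theorem \ref{thm:orient}. Each edge at $v$ lies on a directed cycle, so there are infinitely many directed cycles through $v$. Only finitely many of them use an edge of $\delta(W)\cup\delta(W')$. Hence $H[W\cap W']$ contains a cycle through $v$. A shortest such cycle is induced. Its vertices other than $v$ are in $W\setm T$, so they have no neighbours outside $W$.
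\end{proof}

\begin{cor}\label{cor:matching}
Suppose that the underlying graph of $D$ has no infinite induced matching. Then there is a $\mc C\in\rs D$ such that the strong components of $\rev D{\mc C}$ are finite. This applies to every digraph without an infinite independent set and to every multipartite tournament.
\end{cor}

\begin{proof}
In a flower, one edge from each cycle, chosen to avoid the common vertex, gives an infinite induced matching. In an infinite, connected, locally finite graph such a matching can be chosen greedily. So condition (3) of Theorem \ref{thm:char} holds.
\end{proof}

The unavoidable induced subgraphs of infinite 2-edge-connected graphs were determined by Allred and Ellingham \cite{AE}. Their work can be used to shorten the list in condition (3) further.

\section{Part IV: reversing only 3-cycles}\label{sec:tri}

We need the following fact from \cite[Proposition 9.2]{ES}.

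\begin{lemma}\label{lm:fan}
Let $C$ be a cycle in a tournament and let $w\in V(C)$. The reversal of $C$ can be achieved by finitely many reversals of 3-cycles, using only edges that belong to $C$ or contain $w$.
\end{lemma}

\begin{proof}
If $C$ is not a 3-cycle, a chord at $w$ divides it into two shorter undirected cycles through $w$. One of them is directed. Once it is reversed, the other is directed, and reversing that restores the chord. Apply induction to both.
\end{proof}

We call $w$ the \emph{apex}. The difficulty in Theorem \ref{thm:tri} is to keep the sequence locally finite, and an example in \cite[Section 9]{ES} shows that triangulating each cycle of $\mc C$ within its own vertex set cannot always achieve this.

\begin{proof}[Proof of Theorem \ref{thm:tri}]
The second statement follows from the first and Theorem \ref{thm:ES}. For the first, let $V=V(D)$ and $D^*=\rev D{\mc C}$. We use induction on $\kappa=|V|$.

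The countable case is \cite[Corollary 9.3]{ES}; here is a quick proof. Write $V$ as an increasing union of finite sets $W_n$ with $W_0=\emptyset$. Let $D_0=D$, and by Lemma \ref{lm:L}(c) choose $D_n\sim D$ agreeing with $D^*$ inside $W_n$. The cycles that turn $D_n$ into $D_{n+1}$ have no edge inside $W_n$. So we can apply Lemma \ref{lm:fan} to each of them with an apex outside $W_n$. From step $n$ on, no edge inside $W_n$ is used, and the resulting sequence is as required.

From now on let $\kappa$ be uncountable, regular or not.

\subsection*{A filtration}
The following sets play the role of the chains of elementary submodels in \cite{EJS}. Let $V=\{v_\alpha:\alpha<\kappa\}$. For each ordered pair of distinct vertices $x,y$, fix a maximal family $\{P^{xy}_\xi:\xi<\lambda_{xy}\}$ of internally disjoint $x\to y$ paths of length at least 2 in $D$. Here $\lambda_{xy}$ is the cardinality of the family. For $\alpha<\kappa$, let $V_\alpha$ be the smallest set containing $\{v_\beta:\beta<\alpha\}$ such that
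\begin{enumerate}[(i)]
\item each cycle of $\mc C$ with an edge inside $V_\alpha$ has all its vertices in $V_\alpha$;
\item if $x\neq y$ are in $V_\alpha$ and $\xi<\min\{\lambda_{xy},\oo+\alpha\}$, then $V(P^{xy}_\xi)\subseteq V_\alpha$.
\end{enumerate}
These sets form an increasing continuous chain with $V_0=\emptyset$ and with union $V$. As $\mc C$ is locally finite, $|V_\alpha|\leq|\alpha|+\aleph_0<\kappa$.

\begin{claim}\label{cl:detour}
Let $x\neq y$ be in $V_\alpha$, and suppose that $D$ has an $x\to y$ path with no edge inside $V_\alpha$. Then for every set $Z$ of at most $|\alpha|+\aleph_0$ vertices, $D$ has an $x\to y$ path with no edge inside $Z$.
\end{claim}

Cut the given path at its vertices in $V_\alpha$. We may treat the segments separately, since the new segments join up to an $x\to y$ walk, which contains an $x\to y$ path. So assume that the given path has length at least 2 and has no inner vertex in $V_\alpha$. By maximality, the paths $P^{xy}_\xi$ are then not all contained in $V_\alpha$. By (ii), $\lambda_{xy}>\oo+\alpha$. Since $\lambda_{xy}$ is a cardinal, it exceeds $|\alpha|+\aleph_0$. Hence some $P^{xy}_\xi$ has no inner vertex in $Z$, and the claim follows.

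\subsection*{Triangulating the pieces}
Let $E_\alpha$ be the set of edges that are inside $V_{\alpha+1}$ but not inside $V_\alpha$. These sets partition the edges. By (i), each cycle of $\mc C$ has all its edges in a single $E_\alpha$; let $\mc C_\alpha$ be the subsequence that belongs to $E_\alpha$. Let $D_\alpha$ be the tournament that agrees with $D^*$ inside $V_\alpha$ and with $D$ elsewhere. By Observation \ref{obs:split},
\[
\mc C_\alpha\in\rs{D_\alpha}\quad\text{and}\quad\rev{D_\alpha}{\mc C_\alpha}=D_{\alpha+1}.
\]

Let $H_\alpha$ be the subdigraph of $D$ formed by the edges that occur in $\mc C_\alpha$. Then $\mc C_\alpha\in\rs{H_\alpha}$, so each cycle of $\mc C_\alpha$ lies within a strong component $U$ of $H_\alpha$. Each such $U$ is a subset of $V_{\alpha+1}$, so the inductive hypothesis applies to $D_\alpha\uhr U$ and the cycles of $\mc C_\alpha$ in $U$. Concatenating over all $U$, we get a sequence of 3-cycles $\mc S_\alpha\in\rs{D_\alpha}$ with $\rev{D_\alpha}{\mc S_\alpha}=D_{\alpha+1}$. Each of these 3-cycles lies within a strong component of $H_\alpha$.

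Call an edge \emph{$\alpha$-old} if it occurs in $\mc S_\alpha$ and is inside $V_\alpha$. All other edges of $\mc S_\alpha$ are in $E_\alpha$. An edge may be $\alpha$-old for infinitely many $\alpha$, so we cannot simply concatenate the sequences $\mc S_\alpha$.

\subsection*{Detours}
Let $e$ be $\alpha$-old and directed from $x$ to $y$ in $D_\alpha$. As $x$ and $y$ are in the same strong component of $H_\alpha$, the hypothesis of Claim \ref{cl:detour} holds. Well-order the pairs $(\alpha,e)$ in which $e$ is $\alpha$-old, first by $\alpha$ and then arbitrarily. Each pair $(\alpha,e)$ has at most $|\alpha|+\aleph_0$ predecessors. So we can recursively choose an $x\to y$ path $Q_{\alpha,e}$ in $D$, a \emph{detour}, with no edge inside
\[
Z_{\alpha,e}=V_{\alpha+1}\cup\{v: v\text{ lies on an earlier detour}\}.
\]
The vertices of $Q_{\alpha,e}$ outside $Z_{\alpha,e}$ are called \emph{private} for this detour. By construction:
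\begin{enumerate}[(P1)]
\item each edge of a detour has an end that is private for it, and no vertex is private for two detours;
\item the detours are pairwise edge-disjoint;
\item $Q_{\alpha,e}$ has no edge inside $V_{\alpha+1}$, so it is also an $x\to y$ path in $D_\alpha$.
\end{enumerate}

\subsection*{The final sequence}
Fix $\alpha$. For $\eta$ at most the length of $\mc S_\alpha$, put $T_\eta=\rev{D_\alpha}{(\mc S_\alpha\uhr\eta)}$. Obtain $T_{\alpha,\eta}$ from $D_\alpha$ by copying $T_\eta$ on $E_\alpha$, and by reversing $Q_{\alpha,e}$ for each $\alpha$-old edge $e$ on which $T_\eta$ and $D_\alpha$ differ. This is well defined by (P2) and (P3). We have $T_{\alpha,0}=D_\alpha$. Since $D_{\alpha+1}$ and $D_\alpha$ differ only on $E_\alpha$, the last of these tournaments is $D_{\alpha+1}$.

Let $C$ be the term of $\mc S_\alpha$ with index $\eta$. We define a finite \emph{batch} of 3-cycles that turns $T_{\alpha,\eta}$ into $T_{\alpha,\eta+1}$. If $C$ has no $\alpha$-old edge, the batch consists of $C$ alone.

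Otherwise, replace each $\alpha$-old edge $e$ of $C$ by $Q_{\alpha,e}$, directed as in $T_{\alpha,\eta}$. This gives a closed directed walk in $T_{\alpha,\eta}$ without repeated edges, and reversing it yields $T_{\alpha,\eta+1}$. Split the walk into edge-disjoint cycles. At most two edges of the walk do not come from these detours. So by (P1), each of the cycles has a vertex that is private for some $Q_{\alpha,e}$ with $e\in E(C)$. Reverse the cycles one after another by Lemma \ref{lm:fan}, using such vertices as apexes. This defines the batch.

Let $\mc T$ be the concatenation of all batches, in the lexicographic order of the pairs $(\alpha,\eta)$. If an edge $f$ occurs in the batch of a term $C$ of $\mc S_\alpha$, then either
\begin{itemize}
\item $f\in E_\alpha\cap E(C)$, or
\item an end of $f$ is private for some $Q_{\alpha,e}$ with $e\in E(C)$.
\end{itemize}
The edge $f$ lies in just one $E_\alpha$, each of its two ends is private for at most one detour, and every $\mc S_\alpha$ is locally finite. Hence $f$ occurs in finitely many batches, and $\mc T$ is locally finite.

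Finally, $T_{\alpha,\eta}$ is the edgewise limit of $\la T_{\alpha,\zeta}\ra_{\zeta<\eta}$ for limit $\eta$, and $D_\alpha$ is the edgewise limit of $\la D_\beta\ra_{\beta<\alpha}$ for limit $\alpha$. By transfinite induction, the terms before the batch $(\alpha,\eta)$ form a reversal sequence that turns $D$ into $T_{\alpha,\eta}$. Thus $\mc T\in\rs D$ and $\rev D{\mc T}=D^*$.
\end{proof}

Theorem \ref{thm:tri} does not extend to multipartite tournaments. Consider an arc $uv$ together with paths $vx_nu$ for $n<\oo$. Corollary \ref{cor:matching} applies to this digraph. However, all its triangles share an edge, so a locally finite sequence of 3-cycles is finite and leaves the digraph strong.

\section{Appendix: individual digraphs}\label{sec:app}

Let $\mc F$ be the set of digraphs on $\oo$ that can reach a digraph with finite strong components. We view $\mc F$ as a subset of the Polish space of all digraphs on $\oo$.

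\begin{theorem}\label{thm:analytic}
The set $\mc F$ is complete analytic. This remains true if we only consider strong digraphs whose underlying graph has maximum degree at most $6$.
\end{theorem}

In particular, $\mc F$ is not co-analytic. So, unlike the graphs in Theorem \ref{thm:char}, its members cannot be characterized by excluding a Borel (or analytic) family of induced substructures.

\begin{proof}
By Lemma \ref{lm:L}, $D\in\mc F$ iff some $D'\in L(D)$ has finite strong components. This is an analytic condition.

Among the non-empty trees $S\subseteq2^{<\oo}$ without terminal nodes, those that have a branch with infinitely many 1's form a complete analytic set \cite[Section 27.A]{Kec}. Given $S$, define a digraph $D_S$ with vertices $a_s,b_s$ for $s\in S$, and a vertex $c_t$ for each $t\in S$ that ends in $0$. Its arcs are
\begin{itemize}
\item $b_\emptyset a_\emptyset$, and $a_sb_s$ for all $s\neq\emptyset$;
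\item $a_sa_t$ and $b_tb_s$ whenever $t$ is a child of $s$;
\item $a_sc_t$ and $c_ta_t$ whenever $t=s^\frown0$.
\end{itemize}
Then $D_S$ is infinite and strong, and it has maximum degree at most 6. Listing its vertices in a canonical order makes $S\mapsto D_S$ a Borel map.

Every cycle of $D_S$ starts with $b_\emptyset a_\emptyset$, follows the tree to some $a_s$, crosses to $b_s$, and returns to $b_\emptyset$. No two cycles are edge-disjoint. So the $\sim$-class of $D_S$ consists of $D_S$ and the digraphs $\rev{D_S}C$ for single cycles $C$, all of which are strong.

The remaining members of $L(D_S)$ are the limits of these digraphs as $s$ tends to a branch $x$ of $S$, and every branch gives at least one such limit. In a limit $D'$ along $x$, the reversed arcs are $b_\emptyset a_\emptyset$, the arcs $b_tb_s$ along $x$, and, for each step $s,t$ of $x$, either the arc $a_sa_t$ or (if $t$ ends in 0) the path $a_sc_ta_t$.

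No arc of $D'$ leaves $\{b_s:s\in S\}$, and this set spans a tree. The only undirected cycles on the other vertices are the triangles $a_sc_ta_t$. Such a triangle is directed in $D'$ exactly when $t$ lies on $x$. Hence the non-trivial strong components of $D'$ are the chains of triangles along the maximal runs of 0's in $x$. They are all finite iff $x$ has infinitely many 1's. Therefore $D_S\in\mc F$ iff $S$ has such a branch.
\end{proof}

\section{Open problems}

When cycles of all lengths are allowed, no edge needs to be reversed more than twice \cite[Corollary 3.11]{EJS}. Our proof of Theorem \ref{thm:tri} gives no uniform bound of this kind.

\begin{prob}
Is there a constant $c$ such that the strong components of every tournament can be made finite by a sequence of 3-cycles that uses each edge at most $c$ times? Is $c=2$ enough?
\end{prob}

It would also be natural to combine Corollary \ref{cor:matching} with Theorem \ref{thm:tri}, which is the case $k=1$ of the next question.

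\begin{prob}
Suppose that $D$ has independence number at most $k<\oo$. Can every reversal sequence for $D$ be replaced by one whose cycles have length bounded by a function of $k$?
\end{prob}

\end{document}
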